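# A short proof of Járai's Edgeworth bounds for power law shot noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai proved relative error bounds for the tilted Edgeworth expansion of the density of power law shot noise. His bounds are uniform over the whole support and explicit in the order $k$. We give a short, self-contained proof that treats both tails together and estimates no combinatorial sums. The proof yields absolute constants. It also removes the extra hypothesis $r^{d/2}\ge k$ that Járai needed in the lower tail.

## 1. The theorem

### Setting

Let $\gamma>d\ge1$. Let $R_1<R_2<\cdots$ be the distances from the origin of the points of a homogeneous Poisson process in $\mathbb R^d$. As in [J], we scale the intensity to be $(2\gamma-d)/\omega_{d-1}$, where $\omega_{d-1}$ is the area of the unit sphere. For $r\ge1$, let $\mu$ and $\sigma^2$ be the mean and variance of $\overline S=\sum_{R_i>r}R_i^{-\gamma}$. Put
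$$
Y=\frac{\overline S-\mu}{\sigma},\qquad \alpha=\frac d\gamma\in(0,1),\qquad \beta=2-\alpha\in(1,2),\qquad \rho=r^{d/2}\ge1 .
$$

The numbers $(r/R_i)^\gamma$ with $R_i>r$ form a Poisson process on $(0,1)$ with intensity $\rho^2\beta u^{-1-\alpha}\,du$. Their sum $r^\gamma\overline S$ has mean $\rho^2\beta/(1-\alpha)$ and variance $\rho^2$. By Campbell's formula, $\mathbf E e^{zY}=e^{K(z)}$ for all $z\in\mathbb C$, where
$$
K(z)=\rho^2\beta\int_0^1\Big(e^{zu/\rho}-1-\frac{zu}{\rho}\Big)u^{-1-\alpha}\,du .
$$

On the real line, $K'$ increases strictly from $-\mu/\sigma$ to $\infty$, and $K'(0)=0$. Fix $y>-\mu/\sigma$ and let $\xi$ solve $K'(\xi)=y$. Equivalently, $\xi$ minimises $K(\xi)-\xi y$. The number $\theta=\xi/\rho$ has the sign of $y$. Define
$$
\nu(u)=\beta e^{\theta u}u^{-1-\alpha}\quad(0<u\le1),\qquad \kappa_n=\int_0^1u^n\nu(u)\,du\quad(n\ge2).
$$

The Edgeworth approximation of order $k$ is $\tilde{\mathfrak n}_k=E_k/\sqrt{2\pi\kappa_2}$, where
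$$
E_k=1+\sum_{j=1}^k\rho^{-j}\sum_{\ell=1}^j\frac{c_{j,\ell}\,H_{j+2\ell}(0)}{\kappa_2^{j/2+\ell}},
\qquad
c_{j,\ell}=\frac1{\ell!}\sum_{\substack{n_1,\dots,n_\ell\ge1\\ n_1+\dots+n_\ell=j}}\ \prod_{p=1}^{\ell}\frac{\kappa_{n_p+2}}{(n_p+2)!}.
\tag{1}
$$
Here $H_n(0)=(2\pi)^{-1/2}\int_{\mathbb R}(is)^ne^{-s^2/2}\,ds$ is the value at $0$ of the $n$th Hermite polynomial. Thus $\tilde{\mathfrak n}_k$ is an explicit function of $\rho$ and $\kappa_2,\dots,\kappa_{k+2}$.

This is the same approximation as in [J], where $\beta$, $\kappa_n$ and $e^{K(\xi)}$ are written $d_1$, $\tilde\kappa_n$ and $\varphi_{Y^{(r)}}(-\xi)$. The formula there includes a factor $(-1)^j$, which has no effect because the terms with odd $j$ vanish.

Finally, put
$$
\delta=\begin{cases}\kappa_2^{-1/2}/\rho,& y\ge0,\\[3pt] \kappa_2^{1/\beta-1/2}/\rho,& y\le0.\end{cases}
$$
We have $\kappa_2\ge1$ for $y\ge0$ and $\kappa_2\le1$ for $y\le0$. Hence $\delta\le1/\rho$ in both cases.

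**Theorem.** *The variable $Y$ has a continuous density $f_Y$. There is an absolute constant $B\ge1$ with the following property. For all $\gamma>d\ge1$, $r\ge1$, $y>-\mu/\sigma$, and all integers $k\ge0$ with $r^{d/2}\ge6B\sqrt k$,*
$$
f_Y(y)=\tilde{\mathfrak n}_k\,e^{K(\xi)-\xi y}\,(1+\varepsilon_k),
\qquad
|\varepsilon_k|\le2\big(B\sqrt{k+1}\,\delta\big)^{k+1}.
\tag{2}
$$

### Previous work

Tilted Edgeworth, or saddlepoint, expansions of densities are classical; see Daniels [D]. Rice [R] stated the Edgeworth expansion for shot noise. Lorz and Heinrich [LH] gave additive error bounds for infinitely divisible distribution functions. Leading-order saddlepoint asymptotics for densities of broad classes of subordinators appear in [GLT] and [CK].

The best previous result for the present problem is the main theorem of Járai [J, Theorem 1]. It states that
$$
|\varepsilon_k|\le C_2\,C_3^k\,k^{k/2}\,\delta^{k+1}\le C_2\,C_3^k\,k^{k/2}\,\rho^{-k-1}
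\tag{3}
$$
(with $0^0=1$) in each of the following cases:

- $y\ge0$ and $\rho\ge C_4\sqrt k$;
- $y\le0$ and $\rho\ge\max\{C_4\sqrt k,\,k\}$.

Járai's proof is the only one I know. It consists of fifteen lemmas [J, Lemmas 4–18] and treats three ranges of $\theta$ separately. In each range it truncates the cumulant series, truncates the exponential series, and bounds the surplus terms through estimates on the $c_{j,\ell}$. Járai notes that this method breaks down in the lower tail if one assumes only $\rho\ge C_4\sqrt k$, and he leaves the optimal condition open [J, Remark 2].

### What is new

Since $(k+1)^{(k+1)/2}\le2^kk^{k/2}$, the Theorem gives (3) in full, with $C_2=C_3=2B$ and $C_4=6B$. The contributions are as follows.

1. **A short proof.** One application of Cauchy's estimate replaces all the truncations and coefficient bounds, for every $\theta$ at once. The lower bound on $\tilde{\mathfrak n}_k$ then follows by comparing the orders $k$ and $0$.
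2. **A weaker hypothesis.** The condition $\rho\ge k$ is removed.
3. **Absolute constants.** The proof in [J] uses a threshold of size at least $(9/2)^{\gamma/d}$, so its constants depend on $d/\gamma$. Ours do not.

The tools are classical. Treating the correction terms as Taylor coefficients in an auxiliary variable is the idea of Perron's saddle-point method (see [O]), and it is also used for Edgeworth expansions in [BR, §9]. Part (a) of the Lemma below is a cumulant bound of Statulevičius type (see [DJS]). Three elementary observations in the Lemma also occur in [J]: the integration by parts in (a), the size of $\kappa_2$ for negative $\theta$, and the use of the interval $[1/2,1]$ in (d). We prove them here and use no result of [J].

## 2. The proof

Throughout, $C$ denotes an absolute constant whose value may change from line to line. The two tails are handled together by using the scale $L=\max\{1,-\theta\}$. Put
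$$
A=L\sqrt{\kappa_2},\qquad h=\frac1{\rho A},\qquad D(v)=\int_0^1\big(1-\cos(Lvu)\big)\,\nu(u)\,du\ \ge0 .
$$

**Lemma.** *There is an absolute constant $c>0$ such that:*

- (a) $\kappa_{n+2}/(n+2)!\le\frac12\kappa_2L^{-n}$ *for all* $n\ge0$;
- (b) $h\le e\delta$;
- (c) $D(v)\ge\log(1+v^2)-5$ *for all real* $v$;
- (d) $D(v)\ge cA$ *for* $|v|\ge1/6$.

*Proof.* (a) For $n\ge2$ we have $\kappa_{n+1}\le\kappa_n$ and
$$
\theta\kappa_{n+1}+(n-\alpha)\kappa_n=\beta\int_0^1\big(e^{\theta u}u^{n-\alpha}\big)'\,du=\beta e^\theta>0 .
$$
Together these give $L\kappa_{n+1}\le n\kappa_n$. So $L^n\kappa_n/n!$ decreases in $n$, which proves (a).

(b) If $\theta\ge0$, then $h=\delta$. If $\theta<0$, then $e^{\theta u}\ge1/e$ on $(0,1/L]$, so $\kappa_2\ge L^{-\beta}/e$. Hence $1/L\le e\,\kappa_2^{1/\beta}$, which is (b).

(c) The function $\alpha\mapsto(2-\alpha)2^\alpha$ is log-concave and equals $2$ at $\alpha=0$ and $\alpha=1$. So $\beta2^\alpha\ge2$, and therefore $\nu(u)\ge2e^{-Lu}/u$ for $u\le1/2$. Substituting $w=Lu$ gives
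$$
D(v)\ge2\int_0^\infty(1-\cos vw)\,\frac{e^{-w}}{w}\,dw-4\int_{1/2}^\infty\frac{e^{-w}}{w}\,dw .
$$
The first term equals $\log(1+v^2)$, as one checks by differentiating in $v$. The subtracted term is at most $8e^{-1/2}<5$.

(d) We claim that $\nu\ge LA/4$ on $J=[1/(2L),\,1/L]$.

If $\theta>0$, then $L=1$ and $A^2=\kappa_2\le e^\theta$. So $\nu\ge e^{\theta/2}\ge A$ on $J$.

If $\theta\le0$, then $\kappa_2\le1$ when $L=1$, and $\kappa_2\le\Gamma(\beta+1)L^{-\beta}\le2L^{-\beta}$ when $L=-\theta$. In both cases,
$$
A^2\le2L^\alpha,\qquad\text{while}\qquad \nu\ge L^{1+\alpha}/e\ \text{ on }J .
\tag{4}
$$
The claim follows, since $L\ge1$ and $e\sqrt2<4$.

Consequently $D(v)\ge\frac A4\int_{1/2}^1(1-\cos vw)\,dw$. This integral is continuous in $v$, positive for $v\ne0$, and tends to $1/2$ as $|v|\to\infty$. It therefore has a positive lower bound on $|v|\ge1/6$. ∎

### Step 1. Fourier inversion

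Define the entire function
$$
\psi(z)=\int_0^1(e^{izu}-1-izu)\,\nu(u)\,du=\sum_{n\ge2}\frac{\kappa_n}{n!}(iz)^n .
$$
Since $y=K'(\xi)$, we have $K(\xi+it)-K(\xi)-ity=\rho^2\psi(t/\rho)$.

Let $\tilde Y$ have the tilted law $e^{\xi t-K(\xi)}\,\mathbf P(Y\in dt)$. The characteristic function of $(\tilde Y-y)/\sqrt{\kappa_2}$ is then
$$
\chi(s)=e^{\rho^2\psi(x)},\qquad\text{where}\quad x=\frac{s}{\rho\sqrt{\kappa_2}}=Lhs .
$$
Its modulus is $|\chi(s)|=e^{-\rho^2D(hs)}$, which is integrable by (c). So $\tilde Y$ has a continuous density, and hence so does $Y$. Inverting at $0$ and undoing the tilt gives
$$
f_Y(y)=\frac{I}{\sqrt{2\pi\kappa_2}}\;e^{K(\xi)-\xi y},\qquad I=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\chi(s)\,ds .
\tag{5}
$$
It remains to compare $I$ with $E_k$.

### Step 2. Cauchy's estimate

For fixed real $s$, consider the entire function
$$
G_s(z)=\exp\Big(\frac{s^2\,\psi(z)}{\kappa_2\,z^2}\Big)
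=e^{-s^2/2}\exp\Big(\frac{(is)^2}{\kappa_2}\sum_{n\ge1}\frac{\kappa_{n+2}}{(n+2)!}(iz)^n\Big),
$$
and write $G_s(z)=\sum_{j\ge0}a_j(s)z^j$. By the definition of $x$, we have $\chi(s)=G_s(x)$. Expanding the exponential gives $a_0(s)=e^{-s^2/2}$ and
$$
a_j(s)\,x^j=e^{-s^2/2}\,\rho^{-j}\sum_{\ell=1}^j\frac{c_{j,\ell}\,(is)^{j+2\ell}}{\kappa_2^{j/2+\ell}}\qquad(j\ge1).
$$
So definition (1) says exactly that
$$
E_k=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\ \sum_{j=0}^ka_j(s)\,x^j\,ds .
\tag{6}
$$

On the disc $|z|\le L/3$, part (a) bounds the sum over $n$ in $G_s$ by $\frac{\kappa_2}{2}\sum_{n\ge1}3^{-n}=\kappa_2/4$. Hence $|G_s(z)|\le e^{-s^2/4}$ on this disc. Cauchy's estimate now gives, for every real $s$ and every $j\ge0$,
$$
|a_j(s)\,x^j|\le2^{-j}q^j\,e^{-s^2/4},\qquad\text{where } q=6h|s| .
$$
If $q\le1$, sum this bound over $j>k$. If $q>1$, sum it over $j\le k$. In either case $q^j\le q^{k+1}$ for every term of the sum. Therefore, for all real $s$,
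$$
\Big|\chi(s)-\sum_{j=0}^ka_j(s)\,x^j\Big|\le2\,(6h|s|)^{k+1}e^{-s^2/4}+|\chi(s)|\,\mathbf 1_{\{h|s|>1/6\}} .
\tag{7}
$$

### Step 3. Integration

Put $m=k+1$ and assume $\rho^2\ge k$. Since $\rho\ge1$, this implies $\rho^2\ge m/2$. We integrate both terms of (7) using the inequality
$$
e^{-t}\le(p/t)^p\qquad(p,t>0),
\tag{8}
$$
which is a restatement of $e^{t/p}\ge t/p$.

For the first term, (8) with $p=m/2$ gives $|s|^me^{-s^2/8}\le(2\sqrt m)^m$. Since $\int_{\mathbb R} e^{-s^2/8}\,ds=2\sqrt{2\pi}$,
$$
\frac1{\sqrt{2\pi}}\int_{\mathbb R}2\,(6h|s|)^me^{-s^2/4}\,ds\le4\,(12\sqrt m\,h)^m .
$$

For the second term, substitute $v=hs$ and use $\rho^2D\ge\frac14\rho^2D+\frac34D$. Apply (d) to the first summand and (c) to the second. Since $1/h\le\rho^2A$,
$$
\int_{h|s|>1/6}|\chi(s)|\,ds
\le\frac1h\,e^{-c\rho^2A/4}\int_{\mathbb R}\frac{e^{15/4}\,dv}{(1+v^2)^{3/4}}
\le Ce^{-c\rho^2A/8}.
\tag{9}
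$$
Now $\rho^2A=\rho/h$ and $m/\rho\le\sqrt{2m}$. So (8) with $p=m$ gives
$$
e^{-c\rho^2A/8}\le\Big(\frac{8mh}{c\rho}\Big)^m\le(C\sqrt m\,h)^m .
$$

Combining these bounds with (5), (6), (7) and part (b), we obtain an absolute constant $B\ge1$ such that
$$
|I-E_k|\le\big(B\sqrt{k+1}\,\delta\big)^{k+1}\qquad\text{whenever }0\le k\le\rho^2 .
\tag{10}
$$

### Step 4. The relative error

Suppose $\rho\ge6B\sqrt k$. Then (10) applies, and $6B\sqrt k\,\delta\le1$ because $\delta\le1/\rho$.

If $k\ge1$, it follows that $B\sqrt{k+1}\,\delta\le\sqrt2/6<1/4$. Applying (10) at the orders $k$ and $0$ gives
$$
|E_k-1|\le|E_k-I|+|I-E_0|\le\tfrac14+\tfrac14 .
$$
Hence $E_k\ge1/2$. This also holds for $k=0$, since $E_0=1$.

By (5), the identity in (2) holds with $\varepsilon_k=(I-E_k)/E_k$. The bound in (2) now follows from (10). This proves the Theorem. ∎

## 3. Two consequences

**Exponential accuracy, uniformly in $y$.** Let $\rho\ge6B$ and take $k=\lfloor\rho^2/(36B^2)\rfloor$. As in Step 4, $B\sqrt{k+1}\,\delta<1/4$. So (2) gives
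$$
\sup_{y>-\mu/\sigma}|\varepsilon_k|\le2\cdot4^{-r^d/(36B^2)} .
$$
Under the restriction $k\le\rho$, the best uniform bound available from (3) is $\exp(-\Theta(r^{d/2}\log r))$.

**The admissible range in the lower tail.** For $y\le0$, the additive bound (10) needs no restriction on $k$, after enlarging $B$.

Indeed, (4) gives $\nu\ge LA^2/(2e)$ on $J$. So (d) holds in the form $D(v)\ge c'A^2$, with $c'>0$ absolute. The left side of (9) is then at most
$$
Ch^{-1}e^{-c'/(4h^2)}\le Ce^{-c'/(8h^2)}\le(C\sqrt m\,h)^m ,
$$
by (8) with $p=m/2$. The hypothesis $\rho^2\ge k$ was used only to bound this term.

Step 4 therefore proves (2) for $y\le0$ under the sole condition $6B\sqrt k\,\delta\le1$. Up to the value of the constant, this covers the whole range in which a bound of the form (3) is smaller than $1$. We make no claim about whether (3) holds outside that range.
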